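\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hx}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Spreads of the split Cayley hexagon over a large prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Generalized hexagons; spreads; ovoids; $1$-systems; perfect codes}
\thanks{{\bf Mathematics Subject Classification (2020)}: 51E12, 51E23}

\begin{abstract}
Let $p>10^6$ be a prime. We prove that, up to the action of $G_2(p)$, the split Cayley hexagon $\Hx(p)$ has exactly one spread if $p\equiv 2\pmod 3$, the Hermitian spread, and exactly two if $p\equiv 1\pmod 3$, the Hermitian spread and the spread of Bloemen, Thas and Van Maldeghem. Nothing is assumed about the automorphisms of the spread or about the reguli it contains. Equivalently, this classifies the ovoids of the dual hexagon and the perfect codes in its collinearity graph.
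\end{abstract}

\maketitle

\section{Introduction}

Let $\Hx(q)$ be the split Cayley hexagon over a finite field $\F_q$, that is, the generalized hexagon of order $(q,q)$ which belongs to the group $G_2(q)$ and lies on the parabolic quadric $Q(6,q)$. A set of pairwise opposite lines of $\Hx(q)$ has at most $q^3+1$ elements, and a set attaining this bound is called a \emph{spread}. The bound is sharp for every $q$: Thas \cite{Thas} showed that the lines of $\Hx(q)$ in an elliptic hyperplane form a spread, called \emph{Hermitian}. The problem is then to find all spreads.

Few other examples are known. In characteristic $3$ there are the Ree--Tits spreads, as well as spreads coming from the self-duality of the hexagon \cite{CTP,BTV}. For odd $q\equiv1\pmod 3$, Bloemen, Thas and Van Maldeghem \cite{BTV} found a non-Hermitian spread, which we call the \emph{BTV spread}. For examples in even characteristic, see \cite{CLPT,Offer}.

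To our knowledge, the classification results available for infinitely many $q$ all assume some additional structure. A spread is \emph{locally Hermitian} if it is a union of reguli through one line. Every point of that line then gives an ovoid of $Q(4,q)$, and the spread is \emph{semiclassical} if all these ovoids are elliptic quadrics. The classification of semiclassical spreads was begun in \cite{BTV} and completed by Lunardon and Polverino \cite{LP}. Spreads with a large group of translations are studied in \cite{CLPT,Offer,MP,BGGM}.

For generalized quadrangles, the prime case is settled. Ball \cite{Ball} proved that an ovoid of $Q(4,q)$ meets every elliptic quadric in $1$ modulo $p$ points, where $p$ is the characteristic. Ball, Govaerts and Storme \cite{BGS} deduced by counting that every ovoid of $Q(4,p)$ is an elliptic quadric. Their theorem makes every locally Hermitian spread of $\Hx(p)$ semiclassical, but it does not apply to an arbitrary spread. This leaves the following question.

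\begin{question}\label{q1}
Let $p$ be a prime. Does $\Hx(p)$ have a spread which is neither Hermitian nor equivalent to the BTV spread?
\end{question}

For $p=3$ the Ree--Tits spread is an example. We prove that there is none when $p>10^6$, which completes the classification of the spreads of $\Hx(p)$ for all but finitely many primes; see Theorem \ref{main}. The plan of proving a congruence and then counting is that of \cite{Ball,BGS}, but each of the two steps requires a different argument in the hexagon.

Section 2 collects the facts we use on the hexagon and on polynomials in characteristic $p$.

Section 3 contains the two technical steps. First, by studying the hypersurfaces through a spread, we show that every hyperplane contains $1$ modulo $p$ of its lines. Then we describe the hyperplanes through a given line which contain many lines of the spread.

In Section 4 we find a line at which the spread is locally Hermitian, and we prove Theorem \ref{main}.

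Section 5 discusses perfect codes and the fields that our result does not cover.

\section{Background}

From now on $p\geq 23$ is a prime and $K=\overline{\F}_p$. Points, lines and hyperplanes are defined over $\F_p$ unless we say otherwise.

\subsection{The hexagon and its spreads}

On $\F_p^7$, with basis $e_0,\dots,e_6$, let
$$Q=X_3^2-X_0X_4-X_1X_5-X_2X_6,\qquad B(y,z)=Q(y+z)-Q(y)-Q(z).$$
The hyperplane $z^\perp$ is tangent, hyperbolic or elliptic according as $Q(z)$ is zero, a nonzero square or a nonsquare. The points of $\Hx(p)$ are the points of the quadric $Q=0$. Its lines are the lines of the quadric whose Grassmann coordinates satisfy
$$p_{12}=p_{34},\quad p_{54}=p_{32},\quad p_{20}=p_{35},\quad p_{65}=p_{30},\quad p_{01}=p_{36},\quad p_{46}=p_{31}.$$
We use the following standard facts; see \cite{VM,Thas}.
\begin{itemize}
\item[(H1)] Two points are opposite if and only if they are not perpendicular. Two lines $x,y$ are opposite if and only if $x^\perp\cap y=\emptyset$. Every line is opposite $p^5$ lines.
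\item[(H2)] Two opposite lines span a solid which meets the quadric in a hyperbolic quadric. The ruling containing them consists of lines of $\Hx(p)$. We call it a \emph{regulus}, and we call the lines of the other ruling its \emph{transversals}.
\item[(H3)] The group $G_2(p)$ is transitive on ordered pairs of opposite lines. For a regulus $R$, the subgroup fixing each transversal of $R$ and each vector of $\langle R\rangle^\perp$ is transitive on the lines of $R$.
\item[(H4)] The lines of $\Hx(p)$ in an elliptic hyperplane form a spread.
\end{itemize}

Fix a spread $\cS$, and let $n(\Pi)$ be the number of its lines contained in a hyperplane $\Pi$. The hexagon has $(p^3+1)(p^2+p+1)$ lines, so each of its lines outside $\cS$ meets exactly one line of $\cS$. Part (i) of the next lemma is a case of the intersection numbers of Shult and Thas \cite{ST}.

\begin{lem}\label{counts}
The following hold.
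\begin{itemize}
\item[(i)] If $P$ lies on a line of $\cS$, then $n(P^\perp)=1$. Every other non-elliptic hyperplane has $n=p+1$.
\item[(ii)] Two distinct hyperplanes have at most $p+1$ lines of $\cS$ in common.
\item[(iii)] $\sum_\Pi (n(\Pi)-1)(n(\Pi)-p-1)=p^6-p^4$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $M$ be the set of points covered by $\cS$. The first assertion follows from (H1). Let $P$ be one of the $(p^3+1)p^2$ points of the quadric outside $M$. A line of $\Hx(p)$ in $P^\perp$ meets one of the $p+1$ lines of $\Hx(p)$ through $P$, so $n(P^\perp)\le p+1$. Each line of $\cS$ lies in $P^\perp$ for $(p+1)p^2$ such points, so equality always holds.

If $\pi$ is a plane of the quadric and $x\in\cS$, then $|\pi\cap x^\perp|=1+p|\pi\cap x|$. Summing over $x$ gives
$$(p+1)(p^2+p+1)-p|\pi\cap M|=p^3+1+p|\pi\cap M|,$$
whence $|\pi\cap M|=p+1$. A hyperbolic hyperplane $\Pi$ contains $2(p+1)(p^2+1)$ planes of the quadric, $2(p+1)$ through each of its points on the quadric. Hence $|\Pi\cap M|=(p+1)(p^2+1)$. This number also equals $p^3+1+p\,n(\Pi)$, so $n(\Pi)=p+1$.

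(ii) A binary quadratic form takes a square value, possibly zero, at some nonzero vector. So every pencil of hyperplanes has a non-elliptic member.

(iii) Put $\theta_i=(p^i-1)/(p-1)$. There are $\theta_7$ hyperplanes, and we have $\sum n=(p^3+1)\theta_5$ and $\sum n(n-1)=(p^3+1)p^3\theta_3$. The identity follows.
\end{proof}

\subsection{Coordinates at a line}\label{coord}

What follows is a form of the twisted cubic model of the hexagon; compare \cite{CLPT,LP}. Let $x\in\cS$. By (H3) we may take $x=\langle e_0,e_6\rangle$. The relations $p_{12}=p_{34}$ and $p_{54}=p_{32}$ show that a line opposite $x$ is spanned by vectors
$$(*,\,v_2,\,0,\,v_1,\,1,\,v_0,\,*),\qquad (*,\,-v_3,\,1,\,-v_2,\,0,\,-v_1,\,*).$$
We call $v=(v_0,v_1,v_2,v_3)\in\F_p^4$ its \emph{parameter}. For each $v$ there are $p$ lines of this shape on the quadric, and by (H1) all of them belong to $\Hx(p)$. Together with $x$ they form a regulus $R_v$. Put
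$$u_x(v)=|\cS\cap R_v|-1,\qquad\text{so that}\qquad 0\le u_x(v)\le p,\qquad \sum_v u_x(v)=p^3.$$

The hyperplanes through $x$ which are not tangent at a point of $x$ are
$$\Pi(a,c):\quad a_0X_5+a_1X_3+a_2X_1=c_0X_4-c_1X_2,$$
where $c\in\F_p^2$ and $a$ runs over fixed representatives of the nonzero triples up to scalars. A line with parameter $v$ lies in $\Pi(a,c)$ if and only if
$$a*v:=(a_0v_0+a_1v_1+a_2v_2,\ a_0v_1+a_1v_2+a_2v_3)=c.$$
We identify $a$ with the binary quadratic $a_0\sigma^2+a_1\sigma\tau+a_2\tau^2$. Then $\Pi(a,c)$ is elliptic exactly when $a$ is irreducible over $\F_p$. If $a$ is reducible, then $n(\Pi(a,c))=p+1$ by Lemma \ref{counts}.

We also identify the linear form $\sum\xi_iv_i$ with the binary cubic $\sum\xi_i\sigma^{3-i}\tau^i$. For a binary linear form $\ell$, the linear form $v\mapsto\ell(a*v)$ is then the cubic $a\ell$. Distinct irreducible quadratics $a,a'$ are coprime, and therefore
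\begin{equation}\label{bij}
v\longmapsto(a*v,\ a'*v)\quad\text{is a bijection }\F_p^4\to\F_p^2\times\F_p^2 .
\end{equation}
Finally, the stabilizer in $G_2(p)$ of the lines $x$ and $\langle e_2,e_4\rangle$ is ${\rm GL}(2,p)$. It acts linearly on the parameters and, up to scalars, it acts on the cubics by linear substitution.

\begin{lem}\label{radon}
For every $v\in\F_p^4$ we have $\sum_a\big(n(\Pi(a,a*v))-p-1\big)=p^2u_x(v)-p$.
\end{lem}

\begin{proof}
The sum is over the $p^2+p+1$ hyperplanes containing the solid $\langle R_v\rangle$. Put $j=u_x(v)+1$. Each of the $p+1-j$ lines of $R_v\setminus\cS$ meets one line of $\cS$, and no line of $\Hx(p)$ meets two lines of $R_v$. Thus $j$ lines of $\cS$ lie in the solid, $p+1-j$ meet it in one point, and $p^3-p$ miss it. Hence $\sum_a n(\Pi(a,a*v))=j(p^2+p+1)+(p+1-j)(p+1)+p^3-p$, which gives the result.
\end{proof}

\subsection{Polynomials in characteristic $p$}\label{poly}

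The \emph{degree} of a function $\F_p^2\to\F_p$ is the least degree of a polynomial representing it. We recall four elementary facts.
\begin{itemize}
\item[(P1)] A function has degree at most $d$ if and only if all its $(d+1)$-fold differences vanish.
\item[(P2)] A nonzero function of degree at most $d<p$ is nonzero at $(p-d)p$ points or more.
\item[(P3)] A function of degree less than $2p-2$ has sum zero.
\item[(P4)] If $t<p$ elements of $\F_p$ have vanishing power sums of exponents $1,\dots,t$, then they are all zero.
\end{itemize}

We also need a property of the graded algebra $A=K[z_0,\dots,z_6]/(z_0^p,\dots,z_6^p)$.

\begin{lem}\label{free}
Let $\varphi\in A$ be homogeneous of degree at most $2p-2$, and let $0\le b\le p$. If $Q^b\varphi=0$, then $\varphi\in Q^{p-b}A$.
\end{lem}

\begin{proof}
Let $T$ have degree $2$. By a \emph{block} of length $l\le p$ we mean the $K[T]$-module $K[T]/(T^l)$ with its grading shifted. Its \emph{centre} is the mean of its lowest and highest degrees. Let $T$ act on tensor products as $T\otimes1+1\otimes T$.

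The tensor product of two blocks is a direct sum of blocks of length $p$ and of shorter blocks whose centre is the sum of the two centres. No shorter block occurs if one factor has length $p$. This is the Clebsch--Gordan rule for ${\rm SL}_2$ in characteristic $p$. Indeed, a block of length $l$ is the simple module $L(l-1)$, graded by weight up to a shift, with $T$ as raising operator. A tensor product of two such modules is a direct sum of modules $L(i)$ with $i\le p-2$ and of modules which are projective over the restricted Lie algebra; see \cite[Section 1]{DH}.

The ideal $(z_0^p,\dots,z_6^p)$ is invariant under linear substitutions, so we may assume $Q=\sum z_i^2$. With $T=z_i^2$, the even and odd parts of $K[z_i]/(z_i^p)$ are blocks with centre $(p-1)/2$. Hence, with $T=Q$, the algebra $A$ is a direct sum of blocks of length $p$ and of shorter blocks with centre $7(p-1)/2$. The shorter blocks begin in degree at least $7(p-1)/2-(p-2)>2p-2$. So $\varphi$ lies in the sum of the blocks of length $p$, where the assertion is clear.
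\end{proof}

\section{Preliminary results}

\subsection{A congruence for hyperplanes}

We first show that a spread cannot have a large part in each of two hyperplanes.

\begin{lem}\label{twohyp}
Let $p>10^6$. At most one hyperplane $\Pi$ has $n(\Pi)\ge p^3/190$.
\end{lem}

\begin{proof}
Suppose that $\Pi$ and $\Pi'=z^\perp$ are two such hyperplanes. Both are elliptic. Let $\mathcal H$ be the Hermitian spread in $\Pi$, and put $n=n(\Pi)$. The reguli contained in $\mathcal H$ form a $2$-$(p^3+1,p+1,1)$ design. There are fewer than $p^4$ of them, and $p^2$ pass through each line. By the Cauchy--Schwarz inequality, at least
$$\frac{(np^2)^2}{np^2+n(n-1)}\ge p^4-\frac{p^6}{n}$$
of them contain a line of $\cS$. So at most $190p^3$ contain none.

By Lemma \ref{counts}(ii), the lines of $\cS$ in $\Pi'$ cover at least $p(p^3/190-p-1)$ points $P\notin\Pi$. For such a point, Lemma \ref{counts}(i) applied to $\mathcal H$ shows that $P^\perp$ contains $p+1$ lines of $\mathcal H$. By (H2) they form a regulus $R$. None of them is in $\cS$, because the only line of $\cS$ in $P^\perp$ passes through $P$.

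The point $P$ lies on the conic cut out by the plane $\langle R\rangle^\perp$. This conic has at most two points in $\Pi'$, unless $z\in\langle R\rangle$. Suppose that two reguli of $\mathcal H$ whose spans contain $z$ share a line $y$. Then the plane $\langle y,z\rangle$ contains a common transversal, and both reguli consist of the lines of $\mathcal H$ meeting it. So the reguli with $z\in\langle R\rangle$ are pairwise disjoint, and they account for at most $p^3+1$ points $P$. Altogether
$$p(p^3/190-p-1)\le 380p^3+p^3+1,$$
which is false for $p>10^6$.
\end{proof}

\begin{prop}\label{cong}
If $p>10^6$, then $n(\Pi)\equiv1\pmod p$ for every hyperplane $\Pi$.
\end{prop}

\begin{proof}
Choose a basis $f_x,f'_x$ of each $x\in\cS$, and consider the polynomial
$$N(z)=-1+\sum_{x\in\cS}\big(1-B(f_x,z)^{p-1}\big)\big(1-B(f'_x,z)^{p-1}\big).$$
We have $N(0)=0$, and $N(z)\equiv n(z^\perp)-1$ for nonzero $z\in\F_p^7$. So $N(z)=0$ whenever $Q(z)$ is a square. Moreover, $N$ is the sum of a form of degree $p-1$ and of
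$$\Phi=\sum_{x\in\cS}B(f_x,z)^{p-1}B(f'_x,z)^{p-1}.$$

\emph{Step 1: it is enough to prove that $\Phi=0$ in $A$.} In that case, replacing $z_i^p$ by $z_i$, we see that $N$ agrees on $\F_p^7$ with a form of degree $p-1$. By Witt's theorem, every $z$ with $Q(z)\neq0$ lies in a plane on which $Q$ is equivalent to $X_3^2-X_0X_4$. On the $p+1$ tangent lines of the conic in this plane, $Q$ takes only square values. Our form has $p+1$ zeros on each of these lines, so it vanishes identically on all of them, and hence on the plane. Thus $N(z)=0$.

Assume from now on that $\Phi\ne0$ in $A$. The polynomial $(Q^{(p-1)/2}+1)N$ vanishes on $\F_p^7$, so it reduces to zero modulo the polynomials $z_i^p-z_i$. Its part of top degree gives $Q^{(p-1)/2}\Phi=0$ in $A$. By Lemma \ref{free}, we can write
$$\Phi=Q^jg\ \text{ in }A,\qquad (p+1)/2\le j\le p-1,$$
where $g$ is a form of degree at most $p-3$ which is not divisible by $Q$.

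\emph{Step 2: hypersurfaces through $\cS$.} The graded ring $\cO=K[z]/(Q)$ is a unique factorization domain, by the Klein--Nagata theorem \cite[Section 11]{Fossum}. Let $I\subset\cO$ be the ideal of the union of the lines of $\cS$, regarded as lines over $K$.

Let $\partial_0,\dots,\partial_6$ be the derivations of $K[z]$ determined by $\partial_iB(w,z)=w_i$ for all $w$. They commute, they act on $A$, and $\partial_iQ=z_i$. Let $G$ be a form of degree $m\le(p+1)/2$ representing an element of $I$. On polynomials in $\sigma=B(f_x,z)$ and $\tau=B(f'_x,z)$, the operator $G(\partial)$ acts as $G(f_x\partial_\sigma+f'_x\partial_\tau)$, which is zero. Hence $G(\partial)\Phi=0$. By the Leibniz rule, there is a form $h$ such that
$$Q^{j-m}\big(j(j-1)\cdots(j-m+1)\,Gg+Qh\big)=0\quad\text{in }A.$$
The numerical coefficient is nonzero, and the second factor has degree at most $2p-2$. Lemma \ref{free} gives $Gg\in QA$, that is,
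\begin{equation}\label{noether}
Gg=\sum_i r_iz_i^p\quad\text{in }\cO,\qquad \deg r_i\le m-3.
\end{equation}

We claim that the $z_i^p$ satisfy no nontrivial relation in $\cO$ with homogeneous coefficients of degree less than $p$. Suppose that $\sum s_iz_i^p=Q\psi$ in $K[z]$, with $\deg s_i<p$. Then $\psi\in Q^{p-1}A$ by Lemma \ref{free}. Since $\deg\psi\le2p-3$, this forces $\psi=\sum\psi_iz_i^p$ for some forms $\psi_i$. Now $\sum(s_i-Q\psi_i)z_i^p=0$, and no monomial of degree less than $2p$ is divisible by two of the $z_i^p$. So $s_i=Q\psi_i$, as claimed.

If $G'$ is a second form as above, with coefficients $r'_i$, the claim gives $G'r_i=Gr'_i$ in $\cO$. Thus the fractions $r_i/G$ do not depend on $G\neq0$. Write them as $t_i/\Delta$, where $\Delta$ is their least common denominator, and put $\delta=\deg\Delta$. Then
\begin{equation}\label{fixed}
\Delta \text{ divides every form in } I \text{ of degree at most }(p+1)/2,
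\end{equation}
\begin{equation}\label{frob}
\Delta g=\sum_i t_iz_i^p\quad\text{in }\cO,\qquad \deg t_i\le\delta-3 .
\end{equation}
For this definition we need a nonzero $G$ to exist. A line imposes at most $m+1$ conditions on $\cO_m$, while
$$\dim\cO_m=\binom{m+5}5+\binom{m+4}5>\frac{(m+1)m^4}{60}.$$
So $I$ contains a nonzero form of degree at most $\lceil p/10\rceil$. Let $G_0$ be one of least degree. It is squarefree, and hence so is $\Delta$. Since $g\ne0$ in $\cO$, we have $\delta\ge3$ by \eqref{frob}.

\emph{Step 3: each factor of $\Delta$ vanishes on many lines.} Let $E$ be a divisor of $\Delta$ of degree $e\geq1$, and let $\cS_E$ be the set of lines of $\cS$ on which $E$ vanishes. Put $L=\lfloor 2p/5\rfloor$. If $F\in\cO_L$ vanishes on $\cS_E$, then $FG_0/E$ lies in $I$ and has degree less than $p/2$. As $E$ is prime to $G_0/E$, it follows from \eqref{fixed} that $E$ divides $F$. Using $\dim\cO_i-\dim\cO_{i-1}\ge(i+1)^4/12$, we obtain
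$$(L+1)|\cS_E|\ge\dim\cO_L-\dim\cO_{L-e}\ge\min(e,200)\,\frac{(L-198)^4}{12}.$$
For $p>10^6$ this yields
\begin{equation}\label{many}
|\cS_E|\ge\min(e,200)\,p^3/190 .
\end{equation}
Taking $E=\Delta$, we find $\delta\le190$.

\emph{Step 4: each irreducible factor $E$ of $\Delta$ is linear.} We use a standard argument with orders of vanishing; compare \cite{SV}. The variety $Y$ given by $Q=E=0$ is irreducible, of dimension $4$ and of degree at most $380$. Since $E$ does not divide all the $t_i$, there is a point $P\in Y(K)$ for which the linear form $\lambda=\sum t_i(P)^{1/p}z_i$ is nonzero.

Suppose that $\lambda$ does not vanish on $Y$. Cutting $Y$ by three general hyperplanes through $P$, over $K$, we find an irreducible curve $C\subset Y$ through $P$, of degree at most $380$, on which $\lambda$ does not vanish identically. Fix a smooth point $O\in C$. Choose a basis $s_1,\dots,s_\nu$ of the span of the restrictions $t_i|_C$ whose elements have distinct orders at $O$. These orders are at most $380\cdot187<p$, so they are distinct modulo $p$.

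Write $t_i|_C=\sum_l c_{il}s_l$, and put $\lambda_l=\sum_ic_{il}^{1/p}z_i$. By \eqref{frob}, we have $\sum_l s_l\lambda_l^p=0$ on $C$. The nonzero terms of this sum would have distinct orders at $O$, so every $\lambda_l$ vanishes on $C$. Then so does $\lambda=\sum_l s_l(P)^{1/p}\lambda_l$, a contradiction. Hence $\lambda$ vanishes on $Y$, so $E$ divides $\lambda$.

We conclude that $\Delta$ is a product of at least three pairwise non-proportional linear forms. By \eqref{many}, each of them vanishes on at least $p^3/190$ lines of $\cS$. Each is defined over $\F_p$ up to a scalar, since otherwise these lines would lie in two distinct hyperplanes defined over $\F_p$, against Lemma \ref{counts}(ii). This contradicts Lemma \ref{twohyp}.
\end{proof}

\subsection{Rich hyperplanes through a line}

From here until Proposition \ref{classif}, we only assume that $p\ge23$ and that
\begin{equation}\label{hyp}
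k(\Pi):=\frac{n(\Pi)-1}{p}\quad\text{is an integer for every hyperplane }\Pi .
\end{equation}
Then $k(\Pi)\ge0$. We call $\Pi$ \emph{rich} if $k(\Pi)\ge2$. Rich hyperplanes are elliptic.

In coordinates at $x\in\cS$, put $\kappa_a(c)=k(\Pi(a,c))-1$. Then $\kappa_a\ge-1$ and $\sum_c\kappa_a(c)=0$. Let $\cD_x$ be the set of those $a$ for which $\kappa_a\ne0$, that is, for which some $\Pi(a,c)$ is rich. Its elements are irreducible. Its size does not depend on the coordinates, because $a$ just describes the intersection of $\Pi(a,c)$ with $x^\perp$. Lemma \ref{radon} becomes
\begin{equation}\label{star}
p\,u_x(v)=1+\sum_{a\in\cD_x}\kappa_a(a*v)\qquad(v\in\F_p^4).
\end{equation}
In particular, $\cD_x$ is not empty.

Lemma \ref{counts}(iii) reads $\sum_\Pi k(k-1)=p^4-p^2$. We share each term equally among the lines of $\cS$ in $\Pi$. With $\omega=p(p-1)/(p^2+1)$, define the \emph{excess} of $x$ by
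$$\varepsilon(x)=\frac1\omega\sum_{\Pi\supset x}\frac{k(\Pi)(k(\Pi)-1)}{p\,k(\Pi)+1}-(p+1).$$
A hyperplane with $k=p$ contributes $1$ to the first term, and
\begin{equation}\label{total}
\sum_{x\in\cS}\varepsilon(x)=p^2-1 .
\end{equation}

\begin{definition}
A line $x\in\cS$ is of \emph{type I} if $|\cD_x|=1$. It is of \emph{type II} if $|\cD_x|\ge2$ and $\varepsilon(x)<3/4$. All other lines of $\cS$ are of \emph{type III}.
\end{definition}

\begin{lem}\label{typeI}
Let $x$ be of type I. Then $\varepsilon(x)\ge-1$, and every other line of $\cS$ lies in exactly one rich hyperplane through $x$. If $\cS$ is not Hermitian, then $x$ is the only line of type I.
\end{lem}

\begin{proof}
Let $\cD_x=\{a\}$. By \eqref{star}, we have $k(\Pi(a,c))=pm_c$ for integers $m_c\geq 0$, and $\sum m_c=p$. So there are at most $p$ rich hyperplanes through $x$, and they partition $\cS\setminus\{x\}$. Since $pm(pm-1)/(p^2m+1)\ge m\omega$ for all integers $m\ge0$, we get $\varepsilon(x)\ge-1$.

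Suppose that $\cS$ is not Hermitian and that $y\ne x$ is also of type I. Let $\Pi$ be the rich hyperplane containing $x$ and $y$, and let $\Pi'$ be another rich hyperplane through $x$. Then $\Pi'$ contains at least $p^2$ lines of $\cS\setminus\{x\}$, none of them in $\Pi$. They are covered by the at most $p-1$ rich hyperplanes through $y$ other than $\Pi$, all of which differ from $\Pi'$. Lemma \ref{counts}(ii) gives $p^2\le(p-1)(p+1)$, a contradiction.
\end{proof}

At a line of type II, the function $u_x$ can be determined completely.

\begin{prop}\label{typeII}
Let $x$ be of type II. Then $|\cD_x|=p+1$, and there are an affine plane $\beta\subset\F_p^4$ and a point $v^0\in\beta$ with the following properties.
\begin{itemize}
\item[(i)] The rich hyperplanes through $x$ are the $\Pi(a,a*v^0)$ with $a\in\cD_x$, and each has $k=p$.
\item[(ii)] The $p+1$ affine hyperplanes of $\F_p^4$ through $\beta$ can be labelled $h_a$, $a\in\cD_x$, so that $h_a$ contains the plane $\pi_a=\{v: a*v=a*v^0\}$. Thus the equation of $h_a$ has linear part $a\ell_a$ for some linear form $\ell_a$.
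\item[(iii)] We have $u_x(v^0)=p$, $u_x=1$ on $\bigcup_a\pi_a\setminus\beta$, and $u_x=0$ elsewhere.
\end{itemize}
In particular $\varepsilon(x)=0$, and $x$ lies on exactly one regulus $R(x)$ contained in $\cS$.
\end{prop}

\begin{proof}
Let $r_a$ be the number of rich hyperplanes $\Pi(a,c)$. Let $\mu_a$ be the sum of the positive values of $\kappa_a$, which is also the number of points where $\kappa_a=-1$. Put $\mu=\sum\mu_a$ and $r=\sum r_a$. Thus $\mu$ is the sum of $k-1$ over the rich hyperplanes through $x$. For these we have $(pk+1)/k\le p+1/2$, so
$$\mu<(p+1/2)(p+7/4)\,\omega<2p(p-2).$$

We first show that rich hyperplanes through $x$ have $k\equiv0,\pm1\pmod p$. Let $\Pi(a,c)$ be rich, with $k=jp+t$ and $0\le t<p$. On the plane $\pi=\{v:a*v=c\}$, equation \eqref{star} gives
$$p\,u_x(v)-k=\sum_{a'\ne a}\kappa_{a'}(a'*v).$$
By \eqref{bij}, the positive parts of these numbers add up to at most $\mu$. On the other hand, $\max(pu-k,0)\ge(p-t)(u-j)$ for every integer $u$, and $\sum_{v\in\pi}(u_x(v)-j)=pt$. Hence $pt(p-t)\le\mu<2p(p-2)$, and $t\in\{0,1,p-1\}$.

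In particular $k\ge p-1$ for these hyperplanes. This improves our estimate to
\begin{equation}\label{mu}
\mu<\Big(p+\frac1{p-1}\Big)\Big(p+\frac74\Big)\omega<p^2+\frac{3p}4-1 .
\end{equation}
As $\mu\ge r(p-2)$ and $p\ge23$, we get $d:=|\cD_x|\le r\le p+2$.

Next, for $a\in\cD_x$, the function $\kappa_a$ modulo $p$ has degree at most $d-2$. Indeed, choose a vector $b_{a'}\in\F_p^2$ for each $a'\in\cD_x\setminus\{a\}$. By \eqref{bij}, there is $w_{a'}\in\F_p^4$ with $a*w_{a'}=b_{a'}$ and $a'*w_{a'}=0$. Reduce \eqref{star} modulo $p$, and take differences along all the $w_{a'}$. Only the term $\kappa_a$ can survive, so its difference along the $d-1$ vectors $b_{a'}$ vanishes. Now (P1) applies.

This function takes the value $-1$, and it is nonzero at no more than $\mu_a+r_a$ points. If $2\le d\le p$, then (P2) gives $\mu+r\ge d(p+2-d)p\ge2p^2$, against \eqref{mu}.

Suppose that $d=p+2$. Then every $r_a$ equals $1$, and \eqref{mu} shows that $\mu_a=p-2$ for some $a$. So $\kappa_a=(p-2)\one_{\{c\}}-\one_Z$, where $|Z|=p-2$ and $c\notin Z$. By (P3), we have $\sum_{b\in Z}\ell(b)^i=0$ for $1\le i\le p-3$ and every affine function $\ell$ with $\ell(c)=0$. Choose $\ell\neq 0$ vanishing also at a point of $Z$. Then (P4) shows that $Z$ lies on a line through $c$. Now choose $\ell$ injective on this line. We obtain $p-2$ distinct nonzero elements of $\F_p$ with sum zero, which is impossible.

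Therefore $d=p+1$. By (P2) we have $\mu_a+r_a\ge p$, and since $\mu_a\ge r_a(p-2)$, this gives $\mu_a\ge p-1$ for all $a\in\cD_x$. Then \eqref{mu} gives $\mu_a<7p/4-1$. So $r_a=1$, and the rich hyperplane $\Pi(a,c_a)$ has $k=p$ or $k=p+1$. In both cases
$$\kappa_a=p\,\one_{\{c_a\}}-\one_{Z_a},\qquad |Z_a|=p,$$
where $k=p$ if and only if $c_a\in Z_a$. By (P3), we have $\sum_{b\in Z_a}\ell(b)^i=0$ for $1\le i\le p-2$ and every affine function $\ell$. Taking $\ell\neq0$ to vanish at two points of $Z_a$, we see from (P4) that $Z_a$ is a line.

Put $h_a=\{v:a*v\in Z_a\}$ and $\pi_a=\{v:a*v=c_a\}$. The equation of the hyperplane $h_a$ has linear part $a\ell_a$ for some $\ell_a$, so no two of the $h_a$ are parallel. By \eqref{star}, we have $\sum_a\one_{h_a}\equiv1\pmod p$. So a point on two of the $h_a$ is on all of them, and they are the $p+1$ hyperplanes through a plane $\beta$. Now \eqref{star} becomes
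\begin{equation}\label{ux}
u_x=\sum_{a\in\cD_x}\one_{\pi_a}-\one_\beta .
\end{equation}

The plane $\pi_a$ is contained in $h_a$ or disjoint from it. It is not a translate of $\beta$, because $a$ does not divide $a'\ell_{a'}$ for $a'\ne a$. So $\pi_a\cap\beta$ is empty or a line, and by \eqref{bij} these lines have distinct directions. They cover $\beta$, since $u_x\ge0$. Fewer than $p+1$ pairwise intersecting lines cannot do so. Hence there are $p+1$ lines, and $\pi_a\subset h_a$ for all $a$, which means $k=p$.

Let $\nu(v)\geq 1$ be the number of these lines through $v\in\beta$. Then $\sum(\nu-1)=p$ and $\sum\nu(\nu-1)=(p+1)p$. So $\nu$ takes only the values $1$ and $p+1$, and the lines have a common point $v^0$. By \eqref{bij}, two of the planes $\pi_a$ meet only in $v^0$. Thus \eqref{ux} gives (iii).
\end{proof}

\section{Characterization of the spreads of $\Hx(p)$}

We begin with the pencils of cubics which appear in Proposition \ref{typeII}(ii). Call a $2$-dimensional space $\Lambda$ of binary cubics over $\F_p$ \emph{admissible} if each of its $p+1$ members (up to scalars) has an irreducible quadratic factor, and these factors are pairwise distinct. Part (i) of the next lemma is essentially known from the classification of semiclassical spreads \cite{BTV,LP}; we include a short proof.

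\begin{lem}\label{pencil}
Let $\Lambda$ be admissible.
\begin{itemize}
\item[(i)] We have $p\equiv1\pmod3$, and $\Lambda$ is spanned over $\F_{p^2}$ by the cubes of two conjugate linear forms. In particular, ${\rm GL}(2,p)$ is transitive on admissible spaces.
\item[(ii)] No other admissible space has the same set of quadratic factors.
\end{itemize}
\end{lem}

\begin{proof}
A common root of all members of $\Lambda$ would be rational, as the quadratic factors are distinct. These factors would then form a pencil, but every pencil of quadratics has a reducible member. So $\Lambda$ defines a tame map $\phi:\mathbb P^1\to\mathbb P^1$ of degree $3$.

(i) The discriminant is a binary quartic form $D$ on $\Lambda$, and its value at every nonzero element is a nonsquare. If $D$ were not a constant times a square, then $Y^2=D$ would define an absolutely irreducible curve of genus at most $1$ without rational points, against the Hasse--Weil bound. So $D$ is a constant times the square of an irreducible quadratic form. Thus $\phi$ has two branch points, which are conjugate. By the Riemann--Hurwitz formula, it is totally ramified over both.

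Hence the members of $\Lambda$ are $\gamma\lambda^3+\bar\gamma\bar\lambda^3$, with $\gamma\in\F_{p^2}^*$ and a fixed linear form $\lambda$ over $\F_{p^2}$. The rational roots of such a member correspond, through $\zeta=\lambda/\bar\lambda$, to the solutions of $\zeta^3=-\bar\gamma/\gamma$ with $\zeta^{p+1}=1$. There is exactly one, so $3\nmid p+1$.

(ii) Let $\Lambda'\ne\Lambda$ be admissible with the same factors, and let $\phi'$ be its map. Since $3$ is prime, $(\phi,\phi')$ maps $\mathbb P^1$ birationally onto a curve of type $(3,3)$ in $\mathbb P^1\times\mathbb P^1$. This curve has arithmetic genus $4$. The two roots of each quadratic factor have the same image, which gives $p+1>4$ singular points, a contradiction.
\end{proof}

We say that $\cS$ is \emph{standard at} $y\in\cS$ if, in suitable coordinates at $y$, we have $\cS=\bigcup_{v\in\beta}R_v$, where $\beta\subset\F_p^4$ is the annihilator of an admissible space.

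\begin{prop}\label{standard}
Let $x$ be of type II, and let $y_0\in R(x)$. If all lines of $R(x)$ other than $y_0$ are of type II, then $\cS$ is standard at $y_0$.
\end{prop}

\begin{proof}
Put $R=R(x)$, and choose coordinates at $x$ in which $R=R_0$. Transport them to each $y\in R$ by an element of the subgroup in (H3). The hyperplanes $\Pi(a,0)$, which are those containing $R$, then have the same labels at every $y\in R$. For $w\in\cS\setminus R$, let $v_y(w)$ be the parameter of $w$ at $y$.

We claim that, for every $w\in\cS\setminus R$, every $a$ and every linear form $\ell\neq0$,
\begin{equation}\label{some}
\ell(a*v_y(w))=0\quad\text{for some }y\in R .
\end{equation}
At $y$, the hyperplanes $\Pi(a,c)$ with $\ell(c)=0$ form a pencil together with one tangent hyperplane $P_y^\perp$, where $P_y\in y$. As $w\not\subset P_y^\perp$, the equation in \eqref{some} holds if and only if $w$ meets $\Pi(a,0)\cap P_y^\perp$. By our choice of coordinates, the points $P_y$, $y\in R$, make up a transversal of $R$. A point of $w\cap\Pi(a,0)$ is perpendicular to some point of this transversal, and the claim follows.

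Let $y\in R$ be of type II. Then $R(y)=R$, so $v^0=0$ at $y$, and the rich hyperplanes through $y$ are the rich hyperplanes containing $R$. Hence $\cD_y=\cD_x$. By Lemma \ref{pencil}(ii), the subspaces $\beta$ and $h_a$ of Proposition \ref{typeII} are the same at $y$ as at $x$. Moreover, the support of $u_y$ meets $h_a$ inside $\pi_a$, because $\pi_{a'}\cap h_a\subset\beta$ for $a'\ne a$.

Now let $w\in\cS\setminus R$ and $a\in\cD_x$. If $w\subset\Pi(a,0)$, then $v_{y_0}(w)\in\pi_a\subset h_a$. Otherwise, for every $y\ne y_0$ in $R$ we have $v_y(w)\notin\pi_a$, and hence $v_y(w)\notin h_a$. Then \eqref{some} with $\ell=\ell_a$ gives again $v_{y_0}(w)\in h_a$. Thus $u_{y_0}$ is supported on $\beta$. Its values are at most $p$ and add up to $p^3$, so $u_{y_0}=p\,\one_\beta$.
\end{proof}

It remains to find a regulus to which Proposition \ref{standard} applies.

\begin{prop}\label{classif}
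Let $p\ge23$, and let $\cS$ be a spread satisfying \eqref{hyp}. Then $\cS$ is Hermitian, or it is standard at one of its lines.
\end{prop}

\begin{proof}
Suppose that $\cS$ is not Hermitian. Let $\mathcal E$ be the set of lines of type III, and let $\mathcal R$ be the set of reguli $R(x)$ with $x$ of type II. By Lemma \ref{typeI}, there is at most one line of type I. It belongs to no regulus of $\mathcal R$, since each of these lies in $p+1$ rich hyperplanes. From \eqref{total}, Lemma \ref{typeI} and Proposition \ref{typeII} we get
\begin{equation}\label{budget}
\sum_{y\in\mathcal E}\varepsilon(y)\le p^2 .
\end{equation}

Let $y\in\mathcal E$ belong to $\rho=\rho(y)\le p^2$ reguli of $\mathcal R$. We claim that
\begin{equation}\label{rho}
\varepsilon(y)\ge\tfrac34\max(1,\rho).
\end{equation}
For $\rho\le1$ this holds by definition, so let $\rho\geq2$. Each of the $\rho$ reguli lies in $p+1$ hyperplanes with $k=p$. By Lemma \ref{counts}(ii), two of them lie in at most one common hyperplane. By the Cauchy--Schwarz inequality, there are at least $\rho(p+1)^2/(p+\rho)$ such hyperplanes in all. Therefore
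$$\varepsilon(y)\ge\frac{\rho(p+1)^2}{p+\rho}-(p+1)=\frac{p(p+1)(\rho-1)}{p+\rho}.$$
The right side exceeds $3$ for $\rho=2,3$, and it is at least $\rho-1\ge3\rho/4$ for $4\le\rho\le p^2$. This proves \eqref{rho}.

By \eqref{budget} and \eqref{rho}, both $|\mathcal E|$ and $\sum_{y\in\mathcal E}\rho(y)$ are at most $4p^2/3$. If every regulus of $\mathcal R$ contained two or more lines of $\mathcal E$, we would have $|\mathcal R|\le2p^2/3$, and hence
$$|\cS|\le1+\tfrac23p^2(p-1)+\tfrac43p^2<p^3+1 .$$
So some regulus of $\mathcal R$ has at most one line which is not of type II, and Proposition \ref{standard} applies to it.
\end{proof}

We can now answer Question \ref{q1} for large primes.

\begin{theorem}\label{main}
Let $p>10^6$ be a prime, and let $\cS$ be a spread of $\Hx(p)$. Then either $\cS$ is Hermitian, or $p\equiv1\pmod3$ and $\cS$ is equivalent under $G_2(p)$ to the BTV spread.
\end{theorem}

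\begin{proof}
Condition \eqref{hyp} holds by Proposition \ref{cong}. If $\cS$ is not Hermitian, then it is standard at one of its lines by Proposition \ref{classif}, and $p\equiv1\pmod3$ by Lemma \ref{pencil}(i). By the same lemma, (H3) and the action of ${\rm GL}(2,p)$ described in Section \ref{coord}, any two standard spreads are equivalent under $G_2(p)$. So all non-Hermitian spreads are equivalent. The BTV spread is one of them \cite{BTV}, and the theorem follows.
\end{proof}

\section{Final remarks}

\subsection{On perfect codes}

Let $\Gamma$ be the distance-transitive graph whose vertices are the lines of $\Hx(p)$, two lines being adjacent when they meet. This is the collinearity graph of the dual hexagon. A perfect code in $\Gamma$ is a set of vertices whose closed neighbourhoods partition the vertex set. These codes are exactly the spreads of $\Hx(p)$; see \cite{CTP,Thas}. The Hermitian spreads form a single orbit, because $G_2(p)$ is transitive on elliptic hyperplanes. Thus, for $p>10^6$, the graph $\Gamma$ has one perfect code up to the action of $G_2(p)$ if $p\equiv2\pmod3$, and two if $p\equiv1\pmod3$.

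\subsection{On the remaining fields}

The hypothesis $p>10^6$ is used only to prove Proposition \ref{cong}, and we have not tried to optimize it. For every prime $p\ge23$, Proposition \ref{classif} shows that a new spread would have to meet some Hermitian spread in a number of lines which is not $1$ modulo $p$. We do not know whether this can happen for $p<10^6$.

Our arguments do not cover fields of non-prime order $q$. The count in Section 4 would need a congruence modulo $q$, and the facts recalled in Section \ref{poly} are specific to prime fields.

\end{document}
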